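\documentclass[paper=a4,fontsize=11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\negg}{{\sim}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\FN}[2]{\mathsf{FO}^{#1}_{#2}(\negg)}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\VAL}{\mathsf{VAL}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\AT}[1]{\mathrm{A}_{#1}}
\newcommand{\TOWER}{\mathrm{TOWER}(\poly)}
\newcommand{\DEXP}{4\text{-}\mathrm{EXPTIME}}
\newcommand{\NEXP}{4\text{-}\mathrm{NEXPTIME}}
\newcommand{\hook}{\hookrightarrow}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
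\newcommand{\f}[1]{\mathsf{#1}}

\title{On the Complexity of Team Logic\\ for Every Width and Quantifier Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
We classify the satisfiability and validity problems of $\FN nk$, first-order team logic with Boolean negation, $n$ variables and quantifier rank $k$. The classification covers all $n,k\le\omega$ and all relational vocabularies.

For two variables, we prove a $(k+1)$-fold exponential model property. This answers a question of L\"uck and matches his lower bound $\mathrm{ATIME}\text{-}\mathrm{ALT}(\exp_{k+1},\poly)$. For unbounded rank, a single binary predicate already gives $\TOWER$-completeness.

Rank two remains decidable with any number of variables. Apart from monadic and degenerate cases, it is $\NEXP$-complete if four variables, equality and a predicate of arity at least three are available, and $\DEXP$-complete for $n\ge3$ otherwise.

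The upper bounds rest on certificates for Scott sentences. For the lower bounds, we use a team to define a counter of triply exponential length.
\end{abstract}

\noindent\textit{2012 ACM Subject Classification:} Theory of computation $\to$ Complexity theory and logic

\section{Introduction}

The number of variables and the nesting of quantifiers are two classical ways of measuring the decision problem of first-order logic $\FO$. Satisfiability is $\mathrm{NEXPTIME}$-complete with two variables \cite{gkv}, and it is undecidable for sentences with the prefix $\forall\exists\forall$ (see \cite{bgg}).

In \emph{team semantics}, which goes back to Hodges \cite{hodges} and underlies V\"a\"an\"anen's dependence logic \cite{vaananen}, a formula describes a set of assignments. Two-variable dependence logic has a decidable satisfiability problem \cite{kklv}, but an undecidable validity problem \cite{kkv}. The logic $\FO(\negg)$, considered by Galliani \cite{galliani}, has no dependence atoms but has a Boolean negation $\negg$, so that these two problems become dual.

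L\"uck \cite{lueck} proved that satisfiability for $\FN2{}$ is $\TOWER$-complete if the vocabulary is relational and has a binary and infinitely many unary predicates. For the fragment $\FN2k$ of quantifier rank $k$, he obtained hardness for $\mathrm{ATIME}\text{-}\mathrm{ALT}(\exp_{k+1},\poly)$ from his work on modal team logic \cite{canonical}. He asked whether this fragment has a $(k+1)$-fold exponential model property, which would give the matching upper bound. We are not aware of an answer in the literature.

In this paper, we answer the question affirmatively (Theorem~\ref{thm:two}). We then drop the restriction to two variables and allow any relational vocabulary. The result is Theorem~\ref{thm:main}, whose main case is shown in Table~\ref{tab}.

\begin{table}[t]\centering\small
\begin{tabular}{lccccc}
\toprule
 & $k=0$ & $k=1$ & $k=2$ & $3\le k<\omega$ & $k=\omega$\\
\midrule
$n=1$ & $\AT1$ & $\AT1$ & $\AT1$ & $\AT1$ & $\AT1$\\
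$n=2$ & $\AT1$ & $\AT2$ & $\AT3$ & $\AT{k+1}$ & $\TOWER$ \cite{lueck}\\
$n=3$ & $\AT1$ & $\AT2$ & $\DEXP$ & $\Pi^0_1$ & $\Pi^0_1$\\
$4\le n\le\omega$ & $\AT1$ & $\AT2$ & $4\text{-}\mathrm{(N)EXPTIME}$ & $\Pi^0_1$ & $\Pi^0_1$\\
\bottomrule
\end{tabular}
\caption{Completeness results for $\SAT(\tau\text{-}\FN nk)$ when $\tau$ is infinite and not monadic. Here $\AT j=\mathrm{ATIME}\text{-}\mathrm{ALT}(\exp_j,\poly)$. The nondeterministic class applies if $\tau$ has equality and a predicate of arity at least three. The $\Pi^0_1$ entries follow from classical results.}\label{tab}
\end{table}

The most delicate case is rank two. Classically, free variables act as constants, so a formula of rank two is essentially a two-variable sentence. A team, however, can supply triply exponentially many such constants. Whether they lead to deterministic or to nondeterministic fourfold exponential time depends on whether different members of the team can share binary relations indexed by these constants.

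Several of our tools have predecessors. The model construction in Lemma~\ref{lem:build} is that of Gr\"adel, Kolaitis and Vardi \cite{gkv}. The deterministic algorithm combines Pratt's type elimination \cite{pratt} with the idea that Lutz and Sattler \cite{ls} used for Boolean modal logic with boundedly many relations. Our counter iterates the maximality formula of Hannula et al.\ \cite{hkvv}, in the spirit of L\"uck's enforcement of canonical models \cite{canonical}.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation and lists the results we quote. Section~\ref{sec:two} proves the small model theorems, including the one for two variables, and Section~\ref{sec:rank} gives the upper bounds for rank two. Section~\ref{sec:lower} contains the lower bounds and the classification. Statements marked $(\star)$ are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

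Put $\exp_0(m)=m$ and $\exp_{j+1}(m)=2^{\exp_j(m)}$. A bound $\exp_j(\poly)$ means $\exp_j(p(\ell))$, where $p$ is a polynomial and $\ell$ is the input length. We abbreviate by $\AT j$ the class $\mathrm{ATIME}\text{-}\mathrm{ALT}(\exp_j,\poly)$, that is, alternating time $\exp_j(\poly)$ with polynomially many alternations. The classes $\DEXP$ and $\NEXP$ are deterministic and nondeterministic time $\exp_4(\poly)$, and $\TOWER$ is deterministic time $\exp_{p(\ell)}(1)$. Hardness refers to logspace reductions, except that computable reductions are used for $\Pi^0_1$.

\subsection*{First-order Team Logic}

A \emph{vocabulary} $\tau$ is a non-empty set of predicates of positive arity, which may include $=$. It is \emph{monadic} if all its predicates other than $=$ are unary. An infinite vocabulary is assumed to be presented efficiently: its formulas can be recognized in polynomial time, and atoms $Px\cdots x$ for $m$ distinct predicates $P$ can be printed in space $O(\log m)$.

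The formulas of $\FO(\negg)$ are built from \emph{classical} formulas $\alpha\in\FO$ by $\negg,\land,\lor,\exists,\forall$. A \emph{team} $T$ in a structure $\cA$ with domain $A$ is a set of assignments with a common set of variables. For $g\colon T\to\mathfrak P(A)\setminus\{\emptyset\}$, let $T^x_g=\{s^x_a\mid s\in T,\ a\in g(s)\}$, where $s^x_a$ is $s$ with $x$ sent to $a$. We write $T^x_A$ if $g$ is constantly $A$. Suppressing $\cA$, the semantics is
\begin{align*}
T&\vDash\alpha &&\text{iff every $s\in T$ satisfies $\alpha$ classically,}\\
T&\vDash\negg\psi &&\text{iff }T\nvDash\psi,\\
T&\vDash\psi\land\theta &&\text{iff $T\vDash\psi$ and $T\vDash\theta$,}\\
T&\vDash\psi\lor\theta &&\text{iff $T=S\cup U$ for some $S\vDash\psi$ and $U\vDash\theta$,}\\
T&\vDash\exists x\,\psi &&\text{iff $T^x_g\vDash\psi$ for some $g$,}\\
T&\vDash\forall x\,\psi &&\text{iff $T^x_A\vDash\psi$.}
\end{align*}
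For classical formulas, the first clause is consistent with the others. Truth depends only on the restriction of the team to the free variables \cite{lueck}.

The formula $\E\alpha:=\negg\neg\alpha$ says that some member of the team satisfies $\alpha$. The formula $\alpha\hook\psi:=\neg\alpha\lor(\alpha\land\psi)$ says that $\psi$ holds in the subteam of all members that satisfy $\alpha$. If $\top$ is a quantifier-free classical tautology, then $\top\lor\psi$ says that some subteam satisfies $\psi$. Classical exclusive or is written $\oplus$.

The fragment $\tau\text{-}\FN nk$ consists of the $\tau$-formulas of quantifier rank at most $k$ and \emph{width} at most $n$. The width is the number of distinct variables, free or bound. A formula is satisfiable if it holds in some pair $(\cA,T)$, and valid if it holds in all pairs. Since $\varphi$ is valid iff $\negg\varphi$ is unsatisfiable, it suffices to study $\SAT$.

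\subsection*{Known Results}

Let $\tau_0=\{R,P_1,P_2,\dots\}$, where $R$ is binary and the $P_i$ are unary.

\begin{theorem}[\cite{lueck}]\label{thm:lueck}
For every vocabulary $\tau$, $\SAT(\tau\text{-}\FN2\omega)$ is in $\TOWER$. The problem $\SAT(\tau_0\text{-}\FN2k)$ is $\AT{k+1}$-hard for finite $k$, and $\TOWER$-hard for $k=\omega$. For $k=0$, the atoms $P_1x,P_2x,\dots$ suffice.
\end{theorem}

\begin{theorem}\label{thm:classical}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\DEXP$ equals alternating space $\exp_3(\poly)$ \cite{cks}.
\item For every $L\in\NEXP$ there are a domino system and a polynomial $p$ with the following property. A word $w$ is in $L$ iff the system tiles the torus of side $\exp_4(p(|w|))$ so that the bottom row starts with a prescribed sequence of tiles. This sequence is logspace computable from $w$ \cite[Theorem~6.1.2]{bgg}.
\item Satisfiability of classical $\tau_0$-sentences with prefix $\forall\exists\forall$ is $\Pi^0_1$-hard (Kahr, see \cite{bgg}).
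\end{enumerate}
\end{theorem}

\section{From Teams to Scott Sentences: Small models}\label{sec:two}

Fix a formula $\varphi$ of length $\ell$. Let $X$ be its set of variables and $\mathit{At}$ its set of atomic subformulas. Assignments have domain $X$, and structures interpret only the predicates in use.

The \emph{$0$-type} $\f{tp}_0(s)$ of an assignment $s$ is the set of atoms in $\mathit{At}$ that $s$ satisfies. Its \emph{$(j+1)$-type} consists of $\f{tp}_0(s)$ and the sets $\{\f{tp}_j(s^x_a)\mid a\in A\}$ for $x\in X$. Thus $j$-types lie in the set $\Delta_j$, where
\[
\Delta_0=\mathfrak P(\mathit{At}),\qquad \Delta_{j+1}=\Delta_0\times\mathfrak P(\Delta_j)^X .
\]
For fixed $j$ we have $|\Delta_j|\le\exp_{j+1}(O(\ell))$. Write $t[x]$ for the $x$-component of $t\in\Delta_{j+1}$.

A type $t\in\Delta_j$ is defined by its \emph{Hintikka formula} $\chi_t$, which has rank $j$. For $j=0$, this is the conjunction of the literals prescribed by $t$. For $j>0$, we add for each $x\in X$ and $r\in\Delta_{j-1}$ the conjunct $\exists x\,\chi_r$ if $r\in t[x]$, and the conjunct $\neg\exists x\,\chi_r$ otherwise.

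Formulas of rank at most $j$, with variables in $X$ and atoms in $\mathit{At}$, can be evaluated on types. A type $t\in\Delta_j$ satisfies an atom if its first component contains the atom. It satisfies a classical formula $\exists x\,\alpha$ (or $\forall x\,\alpha$) if some (or every) member of $t[x]$ satisfies $\alpha$, and the Boolean connectives are as usual. For a set $\Theta\subseteq\Delta_j$, the clauses for classical formulas, $\negg$, $\land$ and $\lor$ are the same as for teams, and
\begin{align*}
\Theta\vDash\forall x\,\psi\quad&\text{iff}\quad\textstyle\bigcup_{t\in\Theta}t[x]\vDash\psi,\\
\Theta\vDash\exists x\,\psi\quad&\text{iff}\quad\Theta'\vDash\psi\text{ for some }\textstyle\Theta'\subseteq\bigcup_{t\in\Theta}t[x]\text{ that meets $t[x]$ for all $t\in\Theta$.}
\end{align*}
The next lemma is the first-order counterpart of invariance under team bisimulation \cite{kmsv,canonical}.

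\begin{lemma}[$\star$]\label{lem:types}
For every such formula $\psi$, we have $(\cA,T)\vDash\psi$ iff $\{\f{tp}_j(s)\mid s\in T\}\vDash\psi$.
\end{lemma}

A structure \emph{realizes} $\Theta$ if every type in $\Theta$ is the type of one of its assignments. Let $\varphi$ have rank at most $k$. By the lemma, $\varphi$ holds in some team of $\cA$ iff $\cA$ realizes some $\Theta\subseteq\Delta_k$ with $\Theta\vDash\varphi$. So it is enough to realize sets of types in small structures.

\begin{lemma}\label{lem:guess}
Let $j\ge1$. If every satisfiable formula of a fragment has a model of size $\exp_j(\poly)$, then satisfiability for this fragment is in $\AT j$.
\end{lemma}
\begin{proof}
Guess a structure and a team. Each relation and each team has at most $|A|^\ell\le\exp_j(\poly)$ tuples. Evaluate $\varphi$ from the top down. Guess the splittings and the functions $g$, exchange existential and universal mode at each $\negg$, and check classical subformulas deterministically. This takes time $\exp_j(\poly)$ and $O(\ell)$ alternations.
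\end{proof}

\begin{proposition}\label{prop:easy}
Let $\varphi$ be satisfiable.
\begin{enumerate}[label=(\alph*)]
\item If $\varphi$ has rank $k\le1$, then it has a model of size $\exp_{k+1}(O(\ell))$.
\item If $\varphi$ is monadic or has width one, then it has a model of size $|X|\cdot2^{d}$, where $d$ is the number of its predicates.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Choose an assignment $s_t$ for each type $t$ to be realized. If $k=1$, choose also, for each $x$ and each $r\in t[x]$, an element $a$ with $\f{tp}_0((s_t)^x_a)=r$. In the substructure on the values of the $s_t$ and the chosen elements, each $s_t$ still has type $t$.

(b) Call two elements \emph{alike} if they satisfy the same atoms $Px\cdots x$. Form a substructure by keeping $|X|$ elements of each class, or the whole class if it is smaller. Every assignment has a partner in the substructure with alike values and the same equalities. If one variable is reassigned in one of two partners, the other can follow, because at most $|X|-1$ further values are in use. By induction on $j$, partners have the same $j$-type.
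\end{proof}

Call $(\tau,n,k)$ \emph{degenerate} if $\tau$ and $n$ are finite and, in addition, $k$ is finite or $n=1$ or $\tau$ is monadic.

\begin{proposition}[$\star$]\label{prop:deg}
If $(\tau,n,k)$ is degenerate, then $\SAT(\tau\text{-}\FN nk)\in\mathrm{PTIME}$.
\end{proposition}

\subsection*{Certificates}

We now consider classical formulas in two variables $u,v$. They may mention \emph{parameters} from a finite set $C$. A parameter denotes itself, so all structures contain $C$. A \emph{Scott sentence} has the form
\[
\Sigma=\forall u\forall v\,\alpha\ \land\ \bigwedge_{i=1}^m\forall u\exists v\,\beta_i ,
\]
where $m\ge1$ and $\alpha,\beta_i$ are quantifier-free. If $\beta_i(a,b)$ holds, then $b$ is an \emph{$i$-witness} of $a$.

We recall Scott's transformation \cite{scott,gkv}. Let $\psi$ be a two-variable formula whose only quantifier is $\exists$. Introduce a unary predicate $Q_\theta$ for each distinct subformula $\theta=\exists w\,\theta_0$, and let $\bar w$ be the variable other than $w$. For any subformula $\eta$, obtain $\eta^*$ by replacing each maximal quantified subformula $\theta$ with $Q_\theta\bar w$. The \emph{defining axioms} are
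\[
\forall\bar w\,\forall w\,(\theta_0^*\to Q_\theta\bar w)\qquad\text{and}\qquad\forall\bar w\,\exists w\,(Q_\theta\bar w\to\theta_0^*).
\]
After exchanging variables where necessary, they form a Scott sentence in which $\alpha$ has one conjunct, or \emph{clause}, for each $\theta$. Every structure has a unique expansion that satisfies these axioms, and in this expansion $\eta$ and $\eta^*$ are equivalent.

Fix a Scott sentence $\Sigma$. The \emph{colour} of an element $a\notin C$ is the substructure on $C\cup\{a\}$, up to the name of $a$. A \emph{link} from a colour $\gamma$ to a colour $\gamma'$ is a structure on $C$ and two distinct further elements $a,b$ of colours $\gamma,\gamma'$, in which $\alpha(a,b)\land\alpha(b,a)$ holds. A \emph{core} is a finite, possibly empty, structure $\cK$ with domain $K\supseteq C$ that satisfies $\forall u\forall v\,\alpha$. A \emph{point} over $\cK$ is an extension of $\cK$ by one new element that again satisfies $\forall u\forall v\,\alpha$. The colour of a point is the colour of its new element.

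\begin{definition}
A \emph{certificate} is a core $\cK$ together with a set $H$ of points over $\cK$, not both empty, such that:
\begin{enumerate}[label=(C\arabic*)]
\item Any two points in $H$, equal or not, have a link between their colours.
\item For all $\pi\in H$ and all $i$, either the new element of $\pi$ has an $i$-witness in $\pi$, or there is a link satisfying $\beta_i(a,b)$ from the colour of $\pi$ to the colour of some $\pi'\in H$.
\item For all $i$, every element of $K$ has an $i$-witness in $\cK$ or in some $\pi\in H$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:build}
If $(\cK,H)$ is a certificate, then $\cK$ extends to a model of $\Sigma$ of size $|K|+3m|H|$.
\end{lemma}
\begin{proof}
Add the elements $(\pi,i,j)\in H\times\{1,\dots,m\}\times\mathbb Z_3$ to $K$, and make $K\cup\{(\pi,i,j)\}$ a copy of $\pi$. Suppose that the new element of $\pi$ has no $i'$-witness in $\pi$. Take the point $\pi'$ and the link given by (C2), and place this link on the pair $(\pi,i,j),(\pi',i',j+1)$ for all $i,j$. No unordered pair receives two links, since the third coordinates determine the direction and the target then determines $i'$. On every remaining pair of distinct new elements, place a link given by (C1).

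A link agrees with the colours of its endpoints, so these prescriptions are consistent. Let all other atoms be false. The truth of $\alpha(a,b)$ and $\beta_i(a,b)$ depends only on the substructure on $C\cup\{a,b\}$, which lies in $\cK$, in a point or in a link. Hence $\alpha$ holds everywhere, and (C2) and (C3) provide all witnesses.
\end{proof}

\begin{lemma}\label{lem:small}
Let $\cA\vDash\Sigma$, let $q$ be the number of colours occurring in $\cA$, and let $F\subseteq A$ be finite. Then $\Sigma$ has a model of size at most $7m^2(|C|+|F|+q)$ that induces the same substructure on $C\cup F$ as $\cA$ does.
\end{lemma}
\begin{proof}
Let $\cK$ be induced by $C$, $F$ and the elements whose colour occurs only once. From $A\setminus K$, select one element of each colour occurring there. Select also an $i$-witness for every $a\in K$ that has none in $K$, for each $i$. Let $H$ consist of the points induced by the selected elements. Then $|K|\le|C|+|F|+q$ and $|H|\le q+m|K|$, and (C3) holds.

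Every colour of a point in $H$ occurs at least twice in $\cA$. So any two such colours are carried by two distinct elements, and these induce a link. This is (C1). For (C2), let $a$ be selected and let $b$ be an $i$-witness of $a$ in $\cA$. Either $b\in K\cup\{a\}$, or $a,b$ induce the required link. Now apply Lemma~\ref{lem:build}.
\end{proof}

The size in Lemma~\ref{lem:small} depends on the number of colours that occur, and not on the number of possible colours. This saves the exponential that one would lose by applying the usual small model theorem to a normal form of $\varphi$.

\begin{theorem}\label{thm:two}
Let $k<\omega$, and let $\tau$ be any vocabulary. Every satisfiable $\varphi\in\tau\text{-}\FN2k$ has a model of size $\exp_{k+1}(O(|\varphi|))$. Hence $\SAT(\tau\text{-}\FN2k)\in\AT{k+1}$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:easy}, we may assume $k\ge1$ and $X=\{u,v\}$. Let $\Theta\vDash\varphi$, where $\Theta\subseteq\Delta_k$ is realized in $\cA$ by assignments $s_t$. Let $F$ be the set of their values, so that $|F|\le2|\Delta_k|$.

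Let $\Sigma$ consist of the defining axioms for the formulas $\chi_t$, $t\in\Delta_k$, with $C=\emptyset$. It has $m\le2\sum_{j<k}|\Delta_j|$ conjuncts of the form $\forall\exists$. Expand $\cA$ to a model of $\Sigma$. Each $Q_\theta$ is defined by a formula of rank at most $k$ with atoms in $\mathit{At}$. So the colour of an element $a$ is determined by the atoms $Pa\cdots a$ with $P$ in $\varphi$, together with the $k$-type of the assignment $u,v\mapsto a$. Thus at most $2^\ell|\Delta_k|$ colours occur.

Lemma~\ref{lem:small} gives a model $\cB$ of $\Sigma$ of size $\exp_{k+1}(O(\ell))$ that agrees with the expansion of $\cA$ on $F$. The quantifier-free formula $\chi_t^*$ therefore holds at $s_t$ in $\cB$, and then so does $\chi_t$. Hence $\cB$ realizes $\Theta$. The complexity bound follows from Lemma~\ref{lem:guess}.
\end{proof}

\section{From Rank Two to Type Elimination: Upper bounds}\label{sec:rank}

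In this section, $\varphi$ has rank at most two and arbitrary width. Call a number \emph{moderate} if it is bounded by $\exp_3(\poly)$. Moderate bounds are closed under products and under taking powers with exponent $\exp_2(\poly)$.

The relation $\Theta\vDash\psi$ can be tabulated in time $\exp_4(\poly)$ for all subformulas $\psi$ of $\varphi$ and all sets $\Theta$ of types of rank at most two. So the task is to decide whether a given non-empty $\Theta\subseteq\Delta_2$ is realized in some structure.

Consider a family $\bar s=(s_t)_{t\in\Theta}$ of assignments with values in $\{1,\dots,|X|\cdot|\Theta|\}$, and let $C$ be the set of its values. In each $\chi_t$, replace the free occurrences of variables by the parameters given by $s_t$. Then rename the variable of every outer quantifier to $u$ and that of every inner quantifier to $v$. The conjunction over all $t\in\Theta$ is a two-variable sentence $\psi_{\bar s}$. Some structure realizes $\Theta$ iff $\psi_{\bar s}$ has a model for some $\bar s$.

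If $\varphi$ has no equality, then we consider only families of injective assignments with pairwise disjoint ranges. This is enough, because replacing every element of a structure by many indistinguishable copies preserves equality-free types.

Let $\Sigma_{\bar s}$ consist of the defining axioms for $\psi_{\bar s}$, with each literal of the conjunction $\psi_{\bar s}^*$ added to $\alpha$ as a further clause. The models of $\psi_{\bar s}$ are exactly the reducts of the models of $\Sigma_{\bar s}$. The sentence $\Sigma_{\bar s}$ has moderate length, and its predicates have arity at most $\ell$. Therefore a structure with moderately many elements has a description of moderate length. In particular, there are at most $\exp_4(\poly)$ colours, links, cores of moderate size, and points over such a core.

\begin{theorem}\label{thm:nupper}
Every satisfiable formula of rank two has a model of size $\exp_4(\poly)$, and $\SAT(\tau\text{-}\FN\omega2)\in\NEXP$ for every $\tau$.
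\end{theorem}
\begin{proof}
The first claim is Lemma~\ref{lem:small} applied to $\Sigma_{\bar s}$. For the second, guess $\Theta$ and a structure of this size. Then check deterministically that $\Theta\vDash\varphi$ and that the structure realizes $\Theta$.
\end{proof}

To avoid guessing $H$, we have to handle (C1). A \emph{rectangle} is a set $\Gamma\times\Gamma'$ of pairs of colours, and $\Gamma,\Gamma'$ are its \emph{sides}. In the next two lemmas, a structure $\mathcal C$ on $C$ is fixed, and all colours extend it.

\begin{lemma}\label{lem:elim}
Let $\Sigma$ be a Scott sentence, and suppose that the pairs of colours without a link form a union of $\rho$ rectangles. Then $\Sigma$ has a model extending $\mathcal C$ iff there are a core $\cK\supseteq\mathcal C$ with $|K|\le|C|+\rho$ and a choice of one side of each rectangle such that $(\cK,H)$ is a certificate. Here $H$ is the largest set of points that satisfies (C2) and has no colour in a chosen side.
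\end{lemma}
\begin{proof}
The largest set exists because (C2) is preserved under unions. One direction is Lemma~\ref{lem:build}.

For the other, let $\cA\vDash\Sigma$ extend $\mathcal C$. Start with $K=C$ and consider each rectangle $\Gamma\times\Gamma'$. If one side contains no colour that occurs in $\cA$, choose that side. Otherwise, every element with colour in $\Gamma$ equals every element with colour in $\Gamma'$, since two distinct ones would induce a link. So exactly one element has its colour in $\Gamma$. Add it to $K$ and choose $\Gamma$.

The points induced by the elements of $A\setminus K$ avoid the chosen sides and satisfy (C2) and (C3). They are therefore contained in $H$, and so $H$ satisfies (C3). Finally, (C1) holds because every pair of colours without a link has a member in a chosen side.
\end{proof}

\begin{lemma}\label{lem:rect}
Suppose that $\varphi$ has width at most three, or has no equality, or has only predicates of arity at most two. Then, for $\Sigma_{\bar s}$, the pairs of colours without a link form a union of moderately many rectangles. These can be computed in time $\exp_4(\poly)$.
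\end{lemma}
\begin{proof}
Call an atom \emph{mixed} if it is not an equality and contains both $u$ and $v$. A mixed atom is \emph{pure} if it has no parameters, and \emph{impure} otherwise. Given two colours, a link is a truth assignment to the mixed atoms that makes $\alpha(u,v)\land\alpha(v,u)$ true. Here $u$ and $v$ are distinct from each other and from all parameters.

Every clause of $\alpha$ has at most $\exp_1(\poly)$ atoms. Mixed atoms occur only in the clauses for inner quantifiers. Such a clause has the form $\chi'\to Q_{\exists v\chi'}u$, where $\chi'$ arises from some $\chi_r$, $r\in\Delta_0$, as follows. One variable is renamed to $v$, at most one other is renamed to $u$, and the rest are replaced by their values under some $s_t$.

We partition the clauses into \emph{blocks}. A clause without impure atoms is a block by itself. The other clauses are grouped according to the hypothesis that holds.
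\begin{itemize}
\item If all arities are at most two, then there are no other clauses.
\item If the width is at most three, then a clause with an impure atom contains exactly one parameter. Group these clauses by their parameter.
\item If there is no equality, then the ranges of the $s_t$ are disjoint. Group the clauses by the type $t$ from which their parameters come.
\end{itemize}
Within a group, a clause is determined by $r$ and the two renamed variables. So a block has at most $\ell^22^\ell$ clauses. For a block $b$, let $\alpha_b$ be the conjunction of its clauses and of their copies with $u$ and $v$ exchanged. Then $\alpha_b$ has at most $\exp_1(\poly)$ atoms, and no impure atom occurs in the formulas of two different blocks.

There are at most $\ell2^\ell$ pure atoms, so the set $\mathcal E$ of truth assignments to them has size $\exp_2(\poly)$. Let $e\in\mathcal E$. Consider a triple $(b,g,g')$ in which $b$ is a block, $g$ assigns truth values to the atoms of $\alpha_b$ whose only variable is $u$, and $g'$ does the same for $v$. Call it an \emph{obstruction} for $e$ if no assignment to the impure atoms makes $\alpha_b$ true under $e,g,g'$. There are moderately many such triples.

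The impure atoms of different blocks can be assigned independently. Hence there is no link from $\gamma$ to $\gamma'$ iff every $e\in\mathcal E$ has an obstruction $(b,g,g')$ such that $\gamma$ agrees with $g$ and $\gamma'$ agrees with $g'$. If we fix one obstruction for each $e$, then the pairs $(\gamma,\gamma')$ that agree with all of them form a rectangle. The number of ways to fix them is a moderate number raised to the power $|\mathcal E|$, and is thus moderate. All these objects can be found by exhaustive search.
\end{proof}

\begin{theorem}\label{thm:dupper}
If $n\le3$, or ${=}\notin\tau$, or all predicates in $\tau$ have arity at most two, then $\SAT(\tau\text{-}\FN n2)\in\DEXP$.
\end{theorem}
\begin{proof}
Accept if $\emptyset\vDash\varphi$. Otherwise, go through all $\Theta\subseteq\Delta_2$ with $\Theta\vDash\varphi$, all families $\bar s$ and all structures $\mathcal C$, and compute the rectangles of Lemma~\ref{lem:rect}. Then go through all cores and all choices of sides as in Lemma~\ref{lem:elim}. Altogether there are $\exp_4(\poly)$ cases.

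In each case, start with all points that avoid the chosen sides, and repeatedly delete points that violate (C2). This yields $H$ in time $\exp_4(\poly)$. Accept if $(\cK,H)$ is a certificate in some case.
\end{proof}

\section{From Teams to Counters: Lower bounds}\label{sec:lower}

Fix $m\ge1$, and let $N_j=\exp_{j+1}(m)$ and $N=N_2$. We use a binary predicate $R$ and unary predicates $P_1,\dots,P_m,L_0,L_1,L_2$. The plan is to force a set with $N$ linearly ordered classes, each of which is represented in the team. A classical formula $\psi(x)$ is then asserted for all $N$ classes, without spending a quantifier on $x$.

Define, for $j\in\{0,1\}$,
\begin{align*}
\f{const}(\beta)&:=\negg(\E\beta\land\E\neg\beta), &
\f{det}_j(y,\beta)&:=\negg\big(\top\lor(\f{same}_j(y)\land\negg\f{const}(\beta))\big),\\
\f{same}_0(x)&:=\textstyle\bigwedge_{i=1}^m\f{const}(P_ix), &
\f{same}_1(x)&:=\forall y\,(L_0y\hook\f{det}_0(y,Rxy)),\\
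\f{all}_0(x)&:=\negg\textstyle\bigvee_{i=1}^m\f{const}(P_ix), &
\f{all}_{j+1}(x)&:=\negg\exists y\,(L_jy\land\f{det}_j(y,Rxy)).
\end{align*}
Here $\f{same}_j(y)$ is $\f{same}_j(x)$ with $x$ and $y$ exchanged. The formula $\f{all}_j$ has rank $j$, and $\f{all}_0$ is the formula of \cite{hkvv}.

In a given structure, let $\f{ext}_j(a)=\{w\in L_j\mid Raw\}$. Write $a\approx_0b$ if $a$ and $b$ agree on $P_1,\dots,P_m$, and $a\approx_{j+1}b$ if $\f{ext}_j(a)=\f{ext}_j(b)$. A subset of $L_j$ is \emph{saturated} if it is a union of $\approx_j$-classes of $L_j$.

\begin{lemma}\label{lem:all}
A team $T$ satisfies $\f{all}_0(x)$ iff the values of $x$ exhibit all $2^m$ patterns of $P_1,\dots,P_m$. Let $j\in\{0,1\}$, and for $j=1$ assume that all sets $\f{ext}_0(a)$ are saturated. Then $T\vDash\f{all}_{j+1}(x)$ iff every saturated subset of $L_j$ equals $\f{ext}_j(s(x))$ for some $s\in T$.
\end{lemma}
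\begin{proof}
The team satisfies $\bigvee_i\f{const}(P_ix)$ iff there is a pattern with which each value of $x$ agrees in at least one place. This holds iff the complementary pattern is missing, which proves the first claim.

Next, we show that $\f{same}_j(x)$ holds iff all values of $x$ are $\approx_j$-equivalent. Once this is known for $j$, it follows that $\f{det}_j(y,\beta)$ holds iff any two assignments with $\approx_j$-equivalent values of $y$ agree on $\beta$. The case $j=0$ is clear. Consequently, $\f{same}_1(x)$ says that $Raw$ and $Ra'w'$ have the same truth value whenever $a,a'$ are values of $x$ and $w\approx_0w'$ lie in $L_0$. By saturation, this means that all values of $x$ are $\approx_1$-equivalent.

It follows that $T\vDash\exists y\,(L_jy\land\f{det}_j(y,Rxy))$ iff there is a saturated $S\subseteq L_j$ such that every value $a$ of $x$ has some $w\in L_j$ for which $Raw$ is equivalent to $w\in S$. The latter condition says that $\f{ext}_j(a)\ne L_j\setminus S$ for all values $a$ of $x$.
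\end{proof}

We now add classical axioms. Let $\f{eq}_0(x,y)$ and $\f{succ}_0(x,y)$ be quantifier-free formulas which say that the binary number given by $P_1y,\dots,P_my$ equals that of $x$, or exceeds it by one, respectively. Put
\begin{align*}
\f{twin}(x,y)&:=\forall z\,\big((Rxz\leftrightarrow Ryz)\land(Rzx\leftrightarrow Rzy)\big),\\
\f{eq}_{j+1}(x,y)&:=\forall z\,\big(L_jz\to(Rxz\leftrightarrow Ryz)\big),\\
\f{succ}_{j+1}(x,y)&:=\exists z\,(L_jz\land\neg Rxz)\land\forall z\,\big(L_jz\to(Ryz\leftrightarrow(Rxz\oplus Rzx))\big).
\end{align*}
Let $\alpha_j(x)$ be the conjunction of the following formulas, omitting (A2) for $j=0$:
\begin{align}
&\forall y\,\big(L_jy\land\f{eq}_j(x,y)\to\f{twin}(x,y)\big),\tag{A1}\\
&\forall y\,\big(L_{j-1}y\to\big(Ryx\leftrightarrow\forall z\,(L_{j-1}z\land Rzy\to Rxz\land Rzx)\big)\big),\tag{A2}\\
&\forall y\,\big(L_jy\to(Rxy\leftrightarrow\f{succ}_j(x,y))\big).\tag{A3}
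\end{align}
The \emph{counter formula} is
\[
\kappa_m:=\bigwedge_{j=0}^2\big(L_jx\hook(\f{all}_j(x)\land\alpha_j(x))\big).
\]
It has width three and rank two, contains no equality, and is logspace computable from $1^m$. Let $\kappa^=_m$ be the variant with $x=y$ in place of $\f{twin}(x,y)$.

The intended model $\cN_m$ is the disjoint union of the sets $L_j=\{j\}\times\{0,\dots,N_j-1\}$. The predicates $P_i$ give the bits of $a$ on the element $(0,a)$. The $R$-edges go
\begin{itemize}
\item from $(j,a)$ to $(j,a+1)$,
\item from $(j+1,a)$ to $(j,i)$ if bit $i$ of $a$ is $1$,
\item from $(j,i)$ to $(j+1,a)$ if the bits $0,\dots,i-1$ of $a$ are all $1$.
\end{itemize}
The edges of the last kind record the carries that arise when $a$ is incremented.

\begin{lemma}\label{lem:counter}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $\cA$ extend $\cN_m$ by elements outside $L_0\cup L_1\cup L_2$, and let the values of $x$ in $T$ be the elements of $\cN_m$. Then $(\cA,T)$ satisfies $\kappa_m$ and $\kappa_m^=$.
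\item If $(\cA,T)\vDash\kappa_m$, then there is a map $\f{val}\colon L_2\to\{0,\dots,N-1\}$ with the following properties. Every $i<N$ equals $\f{val}(s(x))$ for some $s\in T$. Elements with the same value are twins. For $a,b\in L_2$, we have $Rab$ iff $\f{val}(b)=\f{val}(a)+1$. The same holds for $\kappa_m^=$, and then $\f{val}$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) On $L_j$, the relation $\approx_j$ is equality. This gives (A1), and Lemma~\ref{lem:all} gives $\f{all}_j$. The formulas (A2) and (A3) hold by the choice of the edges.

(b) By induction on $j$, we define a map $\f{val}_j\colon L_j\to\{0,\dots,N_j-1\}$ with the analogous properties, whose fibres are the $\approx_j$-classes of $L_j$. For $j=0$, read off the bits $P_i$. For $j>0$, the induction hypothesis says that $\approx_i$-equivalent elements of $L_i$ are twins for all $i<j$. So all sets $\f{ext}_i(a)$ with $i<j$ are saturated. Let $\f{val}_j(a)$ be the number whose bit $h$ is $1$ iff $\f{ext}_{j-1}(a)$ contains the class of value $h$.

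By Lemma~\ref{lem:all}, every number below $N_j$ is attained by an element of $L_j$ that is a value of $x$ in $T$. Such an element $a$ satisfies $\alpha_j$. By (A1), all elements of its class are twins of $a$, and hence of each other. For $\kappa_m^=$, they are all equal to $a$.

Let $j>0$, and let $w\in L_{j-1}$ have value $h$. By (A2) and induction on $h$, we have $Rwa$ iff the bits $0,\dots,h-1$ of $\f{val}_j(a)$ are all $1$. Thus, for every $j$ and every $b\in L_j$, the formula $\f{succ}_j(a,b)$ holds iff $\f{val}_j(b)=\f{val}_j(a)+1$. By (A3), this is equivalent to $Rab$. The equivalence passes from $a$ to its twins.
\end{proof}

Below we use $\f{first}:=\neg\exists z\,(L_2z\land Rzx)$ and $\f{last}:=\neg\exists z\,(L_2z\land Rxz)$. For $x\in L_2$, they say that $x$ has value $0$ and $N-1$, respectively.

\subsection*{Machines and tilings}

\begin{theorem}\label{thm:dlower}
$\SAT(\tau_0\text{-}\FN32)$ is $\DEXP$-hard.
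\end{theorem}
\begin{proof}
We use Theorem~\ref{thm:classical}(a), with the input word built into the machine. So we are given $1^m$ and an alternating one-tape machine $M$ with tape alphabet $\{0,1\}$. It starts in state $q_0$ on cell $0$ of the all-zero tape, never leaves the cells $0,\dots,N-1$, and halts on every path. A transition $d=(q,a,q',b,\mu)$ reads $a$ in state $q$, enters $q'$, writes $b$ and moves by $\mu\in\{-1,+1\}$. A configuration is accepting if it is existential and has an accepting successor, or if it is universal and has only accepting successors.

We take further unary predicates: $I$ for the initial configuration, $B$ for the scanned bit, $S_q$ for each state and $D_d$ for each transition. The free variable $x$ stands for a tape cell. Reading bits as truth values, put
\begin{align*}
\f{bit}(y)&:=Ryx, & \f{at}_{q,a}(y)&:=S_qy\land(By\leftrightarrow a),\\
\f{head}(y)&:=Rxy, & \f{step}_d(y,z)&:=\f{at}_{q,a}(y)\land Ryz\land D_dz,\\
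\f{move}_{+1}(y)&:=\exists z\,(L_2z\land Rzx\land Rzy), & \f{move}_{-1}(y)&:=\exists z\,(L_2z\land Rxz\land Rzy).
\end{align*}
Let $\psi(x)$ be the conjunction of the following formulas, over all $q$, $a$ and $d=(q,a,q',b,\mu)$:
\begin{align}
&\exists y\,Iy\land\forall y\,\big(Iy\to S_{q_0}y\land\neg\f{bit}(y)\land(\f{head}(y)\leftrightarrow\f{first})\big),\tag{M1}\\
&\forall y\,\big(S_qy\land\f{head}(y)\to(By\leftrightarrow\f{bit}(y))\big),\tag{M2}\\
&\forall y\,\big(\f{at}_{q,a}(y)\to\textstyle\bigcirc_{d'}\,\exists z\,\f{step}_{d'}(y,z)\big),\tag{M3}\\
&\forall y\forall z\,\big(\f{step}_d(y,z)\to S_{q'}z\land\big(\f{bit}(z)\leftrightarrow((\f{head}(y)\land b)\lor(\neg\f{head}(y)\land\f{bit}(y)))\big)\big),\tag{M4}\\
&\forall y\,\big(\f{move}_\mu(y)\to\forall z\,(\f{step}_d(y,z)\to\f{head}(z))\big),\tag{M5}\\
&\forall y\,\big(\neg\f{move}_\mu(y)\to\forall z\,(\f{step}_d(y,z)\to\neg\f{head}(z))\big).\tag{M6}
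\end{align}
In (M3), $d'$ ranges over the transitions that start with $(q,a)$, and $\bigcirc$ is $\bigvee$ for existential $q$ and $\bigwedge$ for universal $q$. The reduction outputs $\kappa_m\land(L_2x\to\psi(x))$, which has width three and rank two.

Suppose that $M$ accepts. Add the nodes of an accepting computation tree to $\cN_m$, with $R$-edges from parents to children. Mark the root with $I$. Mark each node with its state, its scanned bit and the transition that produced it. Draw an edge from a node to $(2,i)$ if cell $i$ holds $1$, and from $(2,i)$ to the node if the head is on cell $i$. With the team from Lemma~\ref{lem:counter}(a), this is a model.

Conversely, take a model. By Lemma~\ref{lem:counter}(b), there are $x_0,\dots,x_{N-1}\in L_2$ that satisfy $\psi$, with $\f{val}(x_i)=i$. Since elements of equal value are twins, $\f{move}_\mu(y)$ holds at $x_i$ iff $0\le i-\mu<N$ and $Rx_{i-\mu}y$. Say that an element $y$ \emph{represents} a configuration with state $q$ if $S_qy$ holds, the atoms $Ryx_i$ give the tape contents, and $Rx_iy$ holds exactly at the head position.

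By (M1), the initial configuration is represented. Let $y$ represent a reachable configuration with state $q$ and scanned bit $a$. Then $\f{at}_{q,a}(y)$ holds by (M2). By (M4)--(M6), every $z$ with $\f{step}_d(y,z)$ for a transition $d$ starting with $(q,a)$ represents the $d$-successor. By (M3), some successor is represented if $q$ is existential, and all successors are represented if $q$ is universal. Induction on the maximal remaining running time shows that every represented reachable configuration is accepting. So $M$ accepts.
\end{proof}

For a ternary predicate $G$, let $\tau_1=\{G,=,P_1,P_2,\dots\}$. Over $\tau_1$, we read $Rxy$ as an abbreviation of $Gxyy$.

\begin{theorem}\label{thm:nlower}
$\SAT(\tau_1\text{-}\FN42)$ is $\NEXP$-hard.
\end{theorem}
\begin{proof}
We start from Theorem~\ref{thm:classical}(b). Add numbered copies of the tiles in the prescribed sequence, and require that each copy except the last has the next one to its right. Since a tiling of the torus can be translated, the question becomes the following. Given $1^m$, a domino system and a tile $d_0$, is there a tiling of the torus of side $2^N$ that uses $d_0$?

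Take a unary predicate $D_d$ for each tile, and one more unary predicate $O$. Put $\f{cell}(y):=\bigvee_dD_dy$ and
\begin{align*}
\f{hor}(y,z)&:=\f{cell}(y)\land\f{cell}(z)\land Ryz\land(Oy\oplus Oz),\\
\f{ver}(y,z)&:=\f{cell}(y)\land\f{cell}(z)\land Ryz\land(Oy\leftrightarrow Oz),\\
\f{two}(y,z)&:=\f{cell}(y)\land\f{cell}(z)\land y\ne z,\\
\f{agree}(x,y,z)&:=(Ryx\leftrightarrow Rzx)\land(Rxy\leftrightarrow Rxz).
\end{align*}
The atoms $Ryx$ and $Rxy$, for $x\in L_2$, will give the bits of the first and second coordinate of a cell $y$. Let $\psi(x,x')$ be the conjunction of the following statements.
\begin{enumerate}[label=(T\arabic*)]
\item Some element carries $d_0$, and no element carries two tiles. Every cell has a $\f{hor}$-successor and a $\f{ver}$-successor. All $\f{hor}$-pairs and $\f{ver}$-pairs carry horizontally and vertically compatible tiles, respectively.
\item $\neg\f{last}\to L_2x'\land Rxx'$.
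\item The three formulas
\begin{align*}
&\forall y\forall z\,\big(\f{hor}(y,z)\to(Rxy\leftrightarrow Rxz)\big),\\
\f{first}\to{}&\forall y\forall z\,\big(\f{hor}(y,z)\to(Ryx\oplus Rzx)\big),\\
\neg\f{last}\to{}&\forall y\forall z\,\big(\f{hor}(y,z)\to((Ryx'\oplus Rzx')\leftrightarrow(Ryx\land\neg Rzx))\big),
\end{align*}
and the same three for $\f{ver}$, with the arguments reversed in the displayed $R$-atoms.
\item The three formulas
\begin{align*}
\f{first}\to{}&\forall y\forall z\,\big(\f{two}(y,z)\land\f{agree}(x,y,z)\to Gxyz\big),\\
\neg\f{last}\to{}&\forall y\forall z\,\big(\f{two}(y,z)\land Gxyz\land\f{agree}(x',y,z)\to Gx'yz\big),\\
\f{last}\to{}&\forall y\forall z\,\big(\f{two}(y,z)\land Gxyz\to\textstyle\bigwedge_d(D_dy\leftrightarrow D_dz)\big).
\end{align*}
\end{enumerate}
The reduction outputs $\kappa^=_m\land(L_2x\to\psi(x,x'))$, which has width four and rank two.

Given a tiling, add the cells of the torus to $\cN_m$, with their tiles and coordinate bits. Draw edges from each cell to its right and upper neighbours, and let $O$ hold where the first coordinate is odd. For distinct cells $y,z$, let $G((2,i),y,z)$ hold iff both coordinates of $y$ and $z$ agree in the bits $0,\dots,i$. These triples do not interfere with $R$, as $y\ne z$. In the team, let $x$ range over $\cN_m$, and let $x'$ be $(2,i+1)$ whenever $x$ is $(2,i)$ with $i<N-1$. This is a model.

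Conversely, in any model, $L_2$ has exactly one element $x_i$ of each value $i$. By (T2), $\psi(x_i,x_{i+1})$ holds for $i<N-1$. Also $\psi(x_{N-1},x')$ holds for some $x'$. So every cell has two coordinates in $\mathbb Z_{2^N}$.

A number is incremented modulo $2^N$ exactly when bit $0$ flips and each bit $i+1$ flips iff bit $i$ changes from $1$ to $0$. Thus (T3) says that $\f{hor}$ increments the first coordinate and keeps the second, and that $\f{ver}$ does the opposite. By (T1), all pairs of coordinates occur. If two distinct cells $y,z$ have the same coordinates, then (T4) gives $Gx_iyz$ for all $i$ by induction, and so they carry the same tile. Hence the cells define a map from the torus to the tiles. By (T1), it is a tiling that uses $d_0$.
\end{proof}

\subsection*{Finite vocabularies}

So far, the lower bounds use infinitely many unary predicates. We can trade them for unbounded rank or for unbounded width. The first trade follows a familiar idea from modal logic \cite{halpern}. In the second, we have to prevent different members of the team from interpreting the predicates differently.

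\begin{lemma}\label{lem:finite}
From a formula $\varphi$ over $\tau_0$ or $\tau_1$, one can compute in logspace two formulas $\varphi^+$ and $\varphi^\#$ over $\{R\}$ or $\{G,=\}$, respectively, that are satisfiable iff $\varphi$ is. If $\varphi$ has width at most $n\ge2$, then so does $\varphi^+$. If $\varphi$ has rank at most $k\ge2$, then so does $\varphi^\#$.
\end{lemma}
\begin{proof}
Let the unary predicates of $\varphi$ be among $P_1,\dots,P_m$, where $m\ge1$. Using two variables alternately, define
\begin{align*}
\f{node}_0(y)&:=\neg\exists z\,Rzy, & \f{out}_i(y)&:=\exists z\,(\f{node}_i(z)\land Rzy),\\
\f{node}_1(y)&:=\neg\f{out}_0(y)\land Ryy, & \f{node}_{i+1}(y)&:=\neg\f{out}_0(y)\land\neg Ryy\land\f{out}_i(y)\quad(i\ge1).
\end{align*}
To obtain $\varphi^+$, replace $P_iw$ by $\f{out}_i(w)$. Relativize the quantifiers of $\varphi$ to $\exists w\,(\f{out}_0(w)\land\cdots)$ and $\forall w\,(\f{out}_0(w)\hook\cdots)$. Finally, add the conjunct $\f{out}_0(w)$ for every variable $w$ of $\varphi$.

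To obtain $\varphi^\#$, take fresh variables $z_0,\dots,z_m$, which are never quantified. In $\varphi^+$ and in $\f{node}_i$, replace the outermost occurrences of $\f{out}_j(w)$ by $Rz_jw$. The resulting formulas $\f{node}_i^\#$ have rank at most one. Add the conjuncts
\[
\f{node}_i^\#(z_i)\land\forall y\,\big(\f{node}_i^\#(y)\to\f{twin}(y,z_i)\big)\qquad(0\le i\le m).\tag{$*$}
\]
On the empty team, $\varphi$, $\varphi^+$ and $\varphi^\#$ have the same truth value, whatever the structure. So we consider only non-empty teams.

Let $(\cA,T)\vDash\varphi$. Add new elements $c_0,\dots,c_m$. Draw edges from $c_0$ to all of $A$, and from $c_i$ to the elements of $P_i$ for $i\ge1$. Add a loop at $c_1$ and edges from $c_i$ to $c_{i+1}$ for $1\le i<m$. Now $\f{node}_i$ defines $\{c_i\}$ and $\f{out}_0$ defines $A$. On $A$, the formula $\f{out}_i$ defines $P_i$ for $i\ge1$. Hence $T$ satisfies $\varphi^+$, and it satisfies $\varphi^\#$ once we set $z_i\mapsto c_i$.

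If $\varphi^+$ holds in a non-empty team, then $\varphi$ holds in the substructure defined by $\f{out}_0$, with $P_i$ interpreted by $\f{out}_i$.

Finally, let $T\vDash\varphi^\#$ and $s\in T$. We show by induction on $i$ that, under the values $s(z_j)$, the formulas $Rz_iy$ and $\f{out}_i(y)$ define the same set. By the induction hypothesis, $\f{node}_i^\#$ is equivalent to $\f{node}_i$. By $(*)$, the set defined by $\f{node}_i$ contains $s(z_i)$ and consists of twins of $s(z_i)$. This proves the claim. Since the $z_i$ are never quantified, the equivalence holds in every team that arises in the evaluation. So $T\vDash\varphi^+$.
\end{proof}

Below rank two, the formulas $(*)$ are not available, but they are not needed either.

\begin{lemma}[$\star$]\label{lem:param}
$\SAT(\tau\text{-}\FN\omega0)$ is $\AT1$-hard for every $\tau$, and $\SAT(\{R\}\text{-}\FN\omega1)$ is $\AT2$-hard.
\end{lemma}

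\subsection*{Completeness results}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\tau$ be a vocabulary, $1\le n\le\omega$ and $0\le k\le\omega$. If $(\tau,n,k)$ is degenerate, then $\SAT(\tau\text{-}\FN nk)\in\mathrm{PTIME}$. Otherwise, this problem is complete for the class given by the first of the following cases that applies.
\begin{enumerate}
\item If $\tau$ is monadic or $n=1$: $\mathrm{ATIME}\text{-}\mathrm{ALT}(\exp_1,\poly)$.
\item If $k\le1$, or $n=2$ and $k<\omega$: $\mathrm{ATIME}\text{-}\mathrm{ALT}(\exp_{k+1},\poly)$.
\item If $n=2$ and $k=\omega$: $\TOWER$.
\item If $k=2$, $n\ge4$, and $\tau$ contains $=$ and a predicate of arity at least three: $\NEXP$.
\item If $k=2$: $\DEXP$.
\item If $k\ge3$: $\Pi^0_1$.
\end{enumerate}
The same holds for $\VAL(\tau\text{-}\FN nk)$, with $\mathrm{co}\text{-}\NEXP$ in case~4 and $\Sigma^0_1$ in case~6.
\end{theorem}
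\begin{proof}
The degenerate case is Proposition~\ref{prop:deg}. The upper bounds in cases~1 and~2 follow from Proposition~\ref{prop:easy}, Lemma~\ref{lem:guess} and Theorem~\ref{thm:two}. Those in cases~3, 4 and~5 are Theorems~\ref{thm:lueck}, \ref{thm:nupper} and~\ref{thm:dupper}. In case~6, let $j$ be the rank of $\varphi$. Then $\varphi$ is satisfiable iff the following computable classical sentence is: the disjunction, over all $\Theta\subseteq\Delta_j$ with $\Theta\vDash\varphi$, of $\bigwedge_{t\in\Theta}\exists\vec x\,\chi_t$, where $\vec x$ lists $X$.

For the lower bounds, note that a predicate simulates one of smaller arity by repeating its last argument. Since $(\tau,n,k)$ is not degenerate, one of three situations occurs.
\begin{itemize}
\item \emph{$\tau$ is infinite.} Cases~1--3 follow from Theorem~\ref{thm:lueck}, case~4 from Theorem~\ref{thm:nlower}, and case~5 from Theorem~\ref{thm:dlower}. Case~6 follows from Theorem~\ref{thm:classical}(c), since a classical sentence $\alpha$ is satisfiable iff $\E\alpha$ is.
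\item \emph{$n=\omega$.} Case~3 does not arise, and cases~1 and~2 follow from Lemma~\ref{lem:param}. In cases~4--6, compose the reductions above with $\varphi\mapsto\varphi^\#$.
\item \emph{$k=\omega$, $n\ge2$ and $\tau$ is not monadic.} Only cases~3 and~6 arise. Compose the reductions above with $\varphi\mapsto\varphi^+$.
\end{itemize}
The claim about validity follows by applying $\negg$.
\end{proof}

\section{Conclusion}

Over relational vocabularies, the complexity of $\FN nk$ is now determined in all non-degenerate cases (Theorem~\ref{thm:main}). For two variables, the lower bounds inherited from modal team logic are optimal at every rank (Theorem~\ref{thm:two}). With more variables, the same bounds hold up to rank one. At rank two, the logic is still decidable and has the finite model property, but it is complete for deterministic or nondeterministic fourfold exponential time.

Our classification does not cover function symbols or dependency atoms. Another natural candidate is two-variable team logic with counting quantifiers. It lacks the finite model property, so Lemma~\ref{lem:small} would have to be replaced by a different argument. We leave open whether its rank-$k$ fragment is still in $\AT{k+1}$.

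\begin{thebibliography}{99}
\bibitem{bgg} E.~B\"orger, E.~Gr\"adel and Y.~Gurevich. \emph{The Classical Decision Problem}. Springer, 1997.
\bibitem{cks} A.~K.~Chandra, D.~C.~Kozen and L.~J.~Stockmeyer. \emph{Alternation}. J.~ACM \textbf{28} (1981), 114--133.
\bibitem{galliani} P.~Galliani. \emph{On strongly first-order dependencies}. Dependence Logic: Theory and Applications, Birkh\"auser, 2016.
\bibitem{gkv} E.~Gr\"adel, P.~G.~Kolaitis and M.~Y.~Vardi. \emph{On the decision problem for two-variable first-order logic}. Bull.\ Symb.\ Log.\ \textbf{3} (1997), 53--69.
\bibitem{halpern} J.~Y.~Halpern. \emph{The effect of bounding the number of primitive propositions and the depth of nesting on the complexity of modal logic}. Artif.\ Intell.\ \textbf{75} (1995), 361--372.
\bibitem{hkvv} M.~Hannula, J.~Kontinen, J.~Virtema and H.~Vollmer. \emph{Complexity of propositional logics in team semantics}. ACM Trans.\ Comput.\ Log.\ \textbf{19} (2018). arXiv:1504.06135.
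\bibitem{hodges} W.~Hodges. \emph{Compositional semantics for a language of imperfect information}. Log.\ J.\ IGPL \textbf{5} (1997), 539--563.
\bibitem{kklv} J.~Kontinen, A.~Kuusisto, P.~Lohmann and J.~Virtema. \emph{Complexity of two-variable dependence logic and IF-logic}. Inform.\ and Comput.\ \textbf{239} (2014), 237--253.
\bibitem{kkv} J.~Kontinen, A.~Kuusisto and J.~Virtema. \emph{Decidability of predicate logics with team semantics}. MFCS 2016. arXiv:1410.5037.
\bibitem{kmsv} J.~Kontinen, J.-S.~M\"uller, H.~Schnoor and H.~Vollmer. \emph{A van Benthem theorem for modal team semantics}. CSL 2015.
\bibitem{lueck} M.~L\"uck. \emph{On the complexity of team logic and its two-variable fragment}. MFCS 2018, LIPIcs \textbf{117}, 27:1--27:22. arXiv:1804.04968.
\bibitem{canonical} M.~L\"uck. \emph{Canonical models and the complexity of modal team logic}. Log.\ Methods Comput.\ Sci.\ \textbf{15} (2019), no.~2. arXiv:1709.05253.
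\bibitem{ls} C.~Lutz and U.~Sattler. \emph{The complexity of reasoning with Boolean modal logics}. Advances in Modal Logic \textbf{3}, 2001.
\bibitem{pratt} V.~R.~Pratt. \emph{Models of program logics}. FOCS 1979.
\bibitem{scott} D.~Scott. \emph{A decision method for validity of sentences in two variables}. J.~Symb.\ Log.\ \textbf{27} (1962).
\bibitem{vaananen} J.~V\"a\"an\"anen. \emph{Dependence Logic}. Cambridge University Press, 2007.
\end{thebibliography}

\appendix
\section{Proof details}

\begin{proof}[Proof of Lemma~\ref{lem:types}]
A classical formula of rank at most $j$ holds at $s$ iff it holds at $\f{tp}_j(s)$, by a direct induction. For the other formulas, we use induction on $\psi$, for all $j$ at once. Let $\Theta$ be the set of $j$-types in $T$. The cases $\negg$ and $\land$ are immediate.

For $\lor$, a splitting of $T$ gives a splitting of $\Theta$. Conversely, if $\Theta=\Theta_1\cup\Theta_2$, then the teams $T_i=\{s\in T\mid\f{tp}_j(s)\in\Theta_i\}$ cover $T$, and $T_i$ has exactly the types in $\Theta_i$.

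For $\forall$, the set of $(j-1)$-types in $T^x_A$ is $\bigcup_{t\in\Theta}t[x]$.

For $\exists$, the $(j-1)$-types in $T^x_g$ form a subset of this union that meets every $t[x]$. Conversely, given such a subset $\Theta'$, put $g(s)=\{a\mid\f{tp}_{j-1}(s^x_a)\in\Theta'\}$. Then $g(s)\ne\emptyset$ for all $s\in T$, and $T^x_g$ has exactly the types in $\Theta'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:deg}]
Rename the variables of the input so that they lie in a fixed set $X$ of size $n$.

Suppose that $k$ is finite. Lemma~\ref{lem:types} remains valid if $\mathit{At}$ is the finite set of all $\tau$-atoms over $X$. Then $\Delta_0,\dots,\Delta_k$ do not depend on the input, and neither does the finite list of realizable subsets of $\Delta_k$. For each subformula, compute from the bottom up which types or sets of types satisfy it. Then compare the result for the whole formula with the list.

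If $n=1$ or $\tau$ is monadic, then Proposition~\ref{prop:easy}(b) gives a fixed finite list of finite structures that contains a model of every satisfiable input. These structures have boundedly many teams with domain $X$, so the same bottom-up computation works with teams in place of sets of types.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:param}]
For rank zero, take the formulas of Theorem~\ref{thm:lueck} with atoms $P_1x,\dots,P_mx$. Replace $P_ix$ by $Sz_i\cdots z_i$ for a predicate $S\in\tau$ other than $=$, or by $z_i=z_0$ if $\tau=\{=\}$. For the old atoms as well as for the new ones, some structure realizes all $0$-types. By Lemma~\ref{lem:types}, satisfiability is preserved in both directions.

For rank one, we reduce from modal team logic. Its formulas are built from classical modal formulas by $\negg,\land,\lor,\Box,\Diamond$, and they are evaluated on sets $V$ of worlds. The operator $\Box$ passes to the set of all successors of $V$. The operator $\Diamond$ passes to some \emph{successor team}, that is, a set of successors of $V$ that contains a successor of each world in $V$. Satisfiability for modal depth one is $\AT2$-hard \cite{canonical}.

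We modify the standard translation of \cite{lueck} on the propositions $p_1,\dots,p_m$. Let $\f{tr}_x$ commute with $\neg,\negg,\land,\lor$, and put
\[
\f{tr}_x(p_i)=Rz_ix,\qquad\f{tr}_x(\Diamond\psi)=\exists y\,(Rxy\land\f{tr}_y(\psi)),\qquad\f{tr}_x(\Box\psi)=\forall y\,(Rxy\hook\f{tr}_y(\psi)).
\]
Define $\f{tr}_y$ symmetrically. The rank of the translation equals the modal depth.

For an $\{R\}$-structure $\cB$, let $\mathcal W(\cB)$ be the Kripke structure with the worlds $(a,\vec c\,)\in B\times B^m$. It has an edge from $(a,\vec c\,)$ to $(b,\vec c\,)$ whenever $Rab$, and $p_i$ holds at $(a,\vec c\,)$ iff $Rc_ia$. For a team $T$ in $\cB$, let $T[x]=\{(s(x),s(\vec z\,))\mid s\in T\}$. We claim that $T\vDash\f{tr}_x(\psi)$ iff $T[x]\vDash\psi$, and likewise for $y$.

For classical $\psi$, this is the usual correctness of the standard translation. The cases $\negg,\land,\lor$ are as in the proof of Lemma~\ref{lem:types}. If $U$ is the subteam of $T^y_B$ on which $Rxy$ holds, then $U[y]$ is the set of all successors of $T[x]$. This settles $\Box$. If $T^y_g\vDash Rxy$, then $T^y_g[y]$ is a successor team of $T[x]$. Every successor team $V$ arises in this way, with $g(s)=\{b\mid R\,s(x)\,b\text{ and }(b,s(\vec z\,))\in V\}$. This settles $\Diamond$ and proves the claim.

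By the claim, a model of $\f{tr}_x(\psi)$ yields a model of $\psi$. Conversely, given a Kripke model of $\psi$, form $\cB$ by adding elements $c_1,\dots,c_m$ to its frame, with edges from $c_i$ to the worlds that satisfy $p_i$. The worlds $(w,\vec c\,)$, where $w$ is an original world, form a copy of the given Kripke structure inside $\mathcal W(\cB)$, and this copy is closed under successors. So the assignments $x\mapsto w$, $\vec z\mapsto\vec c$, with $w$ ranging over the given team, satisfy $\f{tr}_x(\psi)$.
\end{proof}

\end{document}
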